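\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{assumpB}{Assumption}
\renewcommand{\theassumpB}{B\arabic{assumpB}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tG}{\tilde G}
\newcommand{\tH}{\tilde H}
\newcommand{\Gloc}{G_{\mathrm{loc}}}
\newcommand{\Goff}{G_{\mathrm{off}}}
\newcommand{\Tloc}{\Theta_{\mathrm{loc}}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Maximum Likelihood in the $p_1$ Model\\ for Directed Networks with Reciprocity}
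\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ties in a directed network are often returned, and the $p_1$ model of Holland and Leinhardt has been the basic model for this phenomenon since 1981. When its maximum likelihood estimator is consistent, and whether the likelihood ratio test for reciprocity is valid, are long-standing questions. This paper answers them assuming only an upper bound on the parameters. We identify effective sample sizes for the node parameters and for reciprocity, and show that the estimator attains the local minimax rate in the supremum norm. It is therefore consistent, locally uniformly, exactly when some estimator is. In that case every contrast is asymptotically normal around a deterministic centre, with the Cram\'er--Rao variance. If in addition the reciprocity parameter is bounded above, the likelihood ratio statistic is asymptotically chi-squared in sparse networks, and a plug-in correction gives valid inference at any density. In contrast, the statistic diverges under the null in a sparse homogeneous network in which half of the ties are returned.
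\end{abstract}

\section{Introduction}

Data on who names, follows or cites whom are naturally recorded as a directed network. We write $A\in\{0,1\}^{n\times n}$ for its adjacency matrix, with $A_{ij}=1$ when there is a tie from $i$ to $j$. A typical example is the Sina Weibo follower network analysed by \citet{SL}. It has 2242 nodes, contains $0.8\%$ of the possible ties, and has out-degrees ranging from 1 to 715. A basic question about such data is whether ties are returned more often than the activity and popularity of the nodes would explain.

A useful answer has to allow for sparsity, for degrees of very different sizes, and for dependence between $A_{ij}$ and $A_{ji}$. The $p_1$ model of \citet{HL} does so. It takes the dyads $(A_{ij},A_{ji})$, $i<j$, to be independent, with
\begin{equation}\label{eq:model}
\Prob(A_{ij}=x,\,A_{ji}=y)\ \propto\ \exp\{x(\alpha_i+\beta_j)+y(\alpha_j+\beta_i)+\rho xy\},\qquad x,y\in\{0,1\}.
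\end{equation}
Here $\alpha_i$ and $\beta_i$ describe the activity and popularity of node $i$, and $\rho$ measures reciprocity. The usual density parameter is absorbed into $\alpha$ and $\beta$.

Holland and Leinhardt fitted \eqref{eq:model} by maximum likelihood. Since there are $2n$ free parameters, classical asymptotics do not apply. The survey of \citet{GZFA} names as a major problem the absence of consistency results for the maximum likelihood estimator (MLE) and of a simple test for $\rho=0$; see also \citet{Fienberg}. This paper supplies both. We give a necessary and sufficient condition for locally uniform consistency, the optimal rate, the limiting distribution of every contrast, and a test for $\rho=0$ that is valid under the same condition. When the node parameters are comparable, the condition is that the expected number of unreturned ties per node grows faster than $\log n$ and that the expected number of mutual dyads diverges.

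Without reciprocity, likelihood theory is well developed. We refer to \citet{CDS} and \citet{YX} for the undirected $\beta$-model, to \citet{YLZhu} for its directed version, and to \citet{Graham} for covariates and the incidental parameter bias. For the $p_1$ model, \citet{RPF} describe the existence of the MLE geometrically, and \citet{YL} study it by simulation. The proofs for the simpler models use diagonal dominance of the information matrix, which fails once $\rho$ is present.

Three recent papers are closest to ours. \citet{FTY} replace the MLE by an explicit estimator built from triads. For bounded $\rho$ and bounded heterogeneity they prove consistency at densities above roughly $n^{-2/5}$ and normality above roughly $n^{-1/3}$. In that setting our results hold at all densities of larger order than $\log(n)/n$. \citet{FJTY} construct a rate-optimal estimator and a test for $\rho$ from cycle counts. They need no lower bound on individual degrees, but their theory covers neither the node parameters nor the MLE. \citet{YLZ} study the likelihood and a penalized version of it in an extension of \eqref{eq:model} with covariates. They prove consistency and asymptotic normality with a bias of order $1/n$, for reciprocity coefficients in a compact set and node parameters that diverge sufficiently slowly. We do not treat covariates, but we let $\rho$ diverge in either direction and reach the exact boundary of consistency.

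Our method starts from an idea of \citet{SL}, who analyse an $\ell_1$-penalized model with independent ties and sparse node effects. They observe that the parameters of a network model have different effective sample sizes, and that the Gram matrix becomes well conditioned once it is rescaled accordingly. They combine this with a witness construction \citep{RWL} and a bound for diagonally dominant matrices \citep{Varah}. We carry out the rescaling in a redundant system of three coordinates per node, in which diagonal dominance reappears within each node. The same coordinates underlie the model with node-specific reciprocity of \citet{FW}. The resulting bound on the inverse information makes both the sparsity assumption and the penalty unnecessary.

\subsection{Notation}

We write $\theta=(\alpha^T,\beta^T,\rho)^T\in\R^{2n+1}$, with $n\ge3$. The true value $\theta_0$ may depend on $n$, and quantities are evaluated at $\theta_0$ unless we say otherwise. Absolute values, inequalities and scalar functions of vectors and matrices are entrywise, and $\preceq$ is the order of quadratic forms. We write $x\lesssim y$ if $x\le Cy$ for a constant $C$ that depends only on the constants in the assumptions in force, and $x\asymp y$ if also $y\lesssim x$. Table~\ref{tab:notation} collects the main symbols.

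\begin{table}[h]
\centering
\begin{tabular}{l|l}\hline
Notation & Description\\\hline
$u=(i,\tau)$ & Port of node $i$: outgoing ($\tau=1$), incoming ($\tau=2$) or mutual ($\tau=3$)\\
$a_u$, $\bar a$, $M_\tau$ & Weight of port $u$, largest weight, total weight of type $\tau$\\
$d_u$ & Expected degree of port $u$\\
$s_i$, $w_i$ & Median and minimum of $d_{i1},d_{i2},d_{i3}$\\
$N$ & $=\sum_i w_i$, the effective sample size for $\rho$\\
$G$, $H$ & Gram matrix of the ports, Fisher information for $\theta$\\
$\I$ & Efficient information for $\rho$\\
$\delta_n$, $\sigma_n$ & Uniform and coordinatewise error rates, see \eqref{eq:rates}\\\hline
\end{tabular}
\caption{Main notation.}\label{tab:notation}
\end{table}

\section{Estimation}\label{sec:estimation}

A dyad $e=\{i,j\}$ is either empty or in one of three states: a single tie from $i$ to $j$, a single tie from $j$ to $i$, or a mutual pair of ties. We call these three states the \emph{cells} of $e$. Let $Y_k$ be the indicator of cell $k$, and put $p=\E Y$ and $W=\Cov(Y)$.

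Give each node three \emph{ports}, and define the injective linear map $J:\R^{2n+1}\to\R^{3n}$ by
\[
(J\theta)_{i1}=\alpha_i,\qquad (J\theta)_{i2}=\beta_i,\qquad (J\theta)_{i3}=\alpha_i+\beta_i+\rho/2 .
\]
A single tie from $i$ to $j$ joins the ports $(i,1)$ and $(j,2)$. A mutual pair joins $(i,3)$ and $(j,3)$. We identify a cell with the pair $k=\{u,v\}$ of ports that it joins, and let $X$ be the incidence matrix, $(X\zeta)_k=\zeta_u+\zeta_v$. The log-odds of cell $k$ against the empty state are $(XJ\theta)_k$, so the negative log-likelihood is
\[
\mathcal L(\theta)=-Y^TXJ\theta+\sum_e\log\Big(1+\sum_{k\in e}\exp\{(XJ\theta)_k\}\Big).
\]
Adding a constant to $\alpha$ and subtracting it from $\beta$ leaves $\mathcal L$ unchanged, and $\mathcal L$ is strictly convex modulo this shift. We fix the shift by working on
\[
\Theta=\Big\{\theta:\ \sum_i e^{\alpha_i}=\sum_i e^{\beta_i}\Big\},
\]
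and let $\hat\theta$ be the minimizer of $\mathcal L$ over $\Theta$ when it exists. No other restriction is imposed on the estimator.

The \emph{weight} of a port is $a_u=\exp\{(J\theta)_u\}$. Let $M_\tau=\sum_i a_{i\tau}$, so that $M_1=M_2$. The \emph{expected degree} of a port is $d_u=\sum_{k\ni u}p_k$. Thus $d_{i1}$, $d_{i2}$ and $d_{i3}$ are the expected numbers of unreturned outgoing ties, unreturned incoming ties and mutual pairs at node $i$. Define
\[
s_i=\operatorname{median}(d_{i1},d_{i2},d_{i3}),\qquad w_i=\min(d_{i1},d_{i2},d_{i3}),\qquad N=\sum_{i=1}^n w_i .
\]
These are the effective sample sizes of the model. A change in $(\alpha_i,\beta_i)$ must move at least two ports of node $i$, and it is hardest to detect when it leaves the largest one fixed. The sample size for node $i$ is therefore $s_i$. A change in $\rho$ must move at least one port of every node, and it is hardest to detect when it moves the smallest. The sample size for $\rho$ is therefore $N$.

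The Fisher information is $H=J^TGJ$, where $G=X^TWX$. The shift corresponds to the null vector $\kappa$ of $G$ that equals $(1,-1,0)$ at every node. To remove it, put $q_u=\kappa_ua_u$ and
\[
\tG=G+qq^T,\qquad \tH=J^T\tG J,\qquad \Gamma=J\tH^{-1}J^T .
\]
Then $\tH^{-1}$ is a generalized inverse of $H$, and $\I=1/(\tH^{-1})_{\rho\rho}$ is the efficient information for $\rho$. With $T=\diag(d)^{1/2}$, the matrix $T^{-1}\tG T^{-1}$ is our counterpart of the sample size adjusted Gram matrix of \citet{SL}.

\section{Theory}

One assumption is in force throughout.

\begin{assumption}\label{as:upper}
There is a constant $K\ge1$ such that $\bar a:=\max_u a_u\le K$.
\end{assumption}

Assumption~\ref{as:upper} implies that each dyad is empty with probability bounded away from zero. It puts no lower bound on any parameter and no bound on the ratio of two degrees. It covers dense networks with bounded parameters, and it follows from conditions (G1) and (SP2) of \citet{FJTY} when both are imposed. All our upper bounds rest on the following property of the design.

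\begin{proposition}[Adjusted Gram matrix]\label{prop:gram}
Under Assumption~\ref{as:upper}, if $N\ge16K^2$, then the eigenvalues of $T^{-1}\tG T^{-1}$ are $\asymp1$, the efficient information satisfies $\I\asymp N$, and
\begin{equation}\label{eq:key}
\max_u\sum_v|\Gamma_{uv}|\,d_v\lesssim1 .
\end{equation}
\end{proposition}

Let $s_{(1)}\le\dots\le s_{(n)}$ be the ordered values of $s_i$, and set
\begin{equation}\label{eq:rates}
\delta_n=\frac1{\sqrt N}+\max_{1\le j\le n}\sqrt{\frac{\log(j+1)}{s_{(j)}}},\qquad \sigma_n^2=\frac1N+\frac1{s_{(1)}} .
\end{equation}
Note that $\sigma_n\lesssim\delta_n$. The next assumption balances the number of parameters against their sample sizes.

\begin{assumpB}\label{as:B1}
$\delta_n\to0$ as $n\to\infty$.
\end{assumpB}

\subsection{Consistency}\label{sec:consistency}

Our first result shows that $\delta_n$ is both the rate of the MLE and the best possible rate on the neighbourhood $\Tloc=\{\theta\in\Theta:\|\theta-\theta_0\|_\infty\le1\}$.

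\begin{theorem}\label{thm:consistency}
Let Assumption~\ref{as:upper} hold.
\begin{enumerate}
\item Under Assumption~\ref{as:B1}, uniformly over true values $\theta\in\Tloc$, the MLE exists and is unique with probability tending to one, and $\|\hat\theta-\theta\|_\infty=O_P(\delta_n)$.
\item There is a constant $c>0$, depending only on $K$, such that for every $n$ and every estimator $\tilde\theta$,
\[
\sup_{\theta\in\Tloc}\Prob_\theta\big(\|\tilde\theta-\theta\|_\infty\ge c\min(\delta_n,1)\big)\ge c .
\]
\end{enumerate}
Hence the MLE is consistent uniformly on $\Tloc$ if and only if some estimator is, and this happens if and only if Assumption~\ref{as:B1} holds.
\end{theorem}

The proof of the first part uses a witness, that is, a vector built with knowledge of $\theta_0$ that turns out to solve the likelihood equations. For $\zeta\in\R^{3n}$, let $p(\zeta)$ be the cell probabilities after $X\zeta$ is added to the true log-odds, and let
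\[
r(\zeta)=X^T\{p(\zeta)-p-WX\zeta\}
\]
be the nonlinear part of the score.

\medskip
\noindent\textbf{Witness construction.}
\begin{enumerate}
\item Solve the linearized equations, which gives $\zeta^*=\Gamma X^T(Y-p)$.
\item Put $\epsilon=\delta_n^{1/2}$, and let $[\zeta]$ be $\zeta$ with each entry truncated to $[-\epsilon,\epsilon]$. Solve
\begin{equation}\label{eq:witness}
\zeta^\dagger=\zeta^*-\Gamma r([\zeta^\dagger]).
\end{equation}
\item Check that $\|\zeta^\dagger\|_\infty\le\epsilon$, so that the truncation is inactive.
\end{enumerate}
By \eqref{eq:key}, step 2 has a unique solution for \emph{every} network. When step 3 succeeds, $\zeta^\dagger$ equals $J(\hat\theta-\theta_0)$ up to a multiple of $\kappa$.

\subsection{Asymptotic normality}

Call a non-zero $\gamma\in\R^{2n+1}$ a \emph{contrast} if $\gamma^T\theta$ is unchanged by the shift. Examples are $\rho$, $\alpha_i-\alpha_j$ and $\alpha_i+\beta_j$. The Cram\'er--Rao bound for a contrast is $\gamma^T\tH^{-1}\gamma$. The classical first-order bias \citep{CS,Firth} is
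\[
b_n^{(1)}=-\frac12\tH^{-1}\Big(\tr\Big(\tH^{-1}\frac{\partial H}{\partial\theta_j}\Big)\Big)_{j=1,\dots,2n+1}.
\]

\begin{theorem}\label{thm:normal}
Under Assumptions~\ref{as:upper} and \ref{as:B1} there are deterministic vectors $b_n$ such that, for every sequence of contrasts $\gamma=\gamma_n$,
\[
\frac{\gamma^T(\hat\theta-\theta_0-b_n)}{(\gamma^T\tH^{-1}\gamma)^{1/2}}\overset{d}{\longrightarrow}\mathcal N(0,1).
\]
The same holds with $\tH$ evaluated at $\hat\theta$. Moreover, $\|b_n^{(1)}\|_\infty=O(\sigma_n^2)$ and $\|b_n-b_n^{(1)}\|_\infty=o(\sigma_n^2)$.
\end{theorem}

No condition beyond consistency is needed, and $\gamma$ may involve all the nodes. The nonlinear part of $\hat\theta$ can be much larger than the standard error, but it is almost deterministic. We show this by applying the Efron--Stein inequality to the witness, which is possible because the witness is defined for every network. Centring a high-dimensional estimator at its mean and controlling its sensitivity to single observations is in the spirit of \citet{LBE}.

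\subsection{Inference on reciprocity}

Let $B_n=\I^{1/2}b^{(1)}_{n,\rho}$ be the standardized first-order bias of $\hat\rho$. Write $\hat\I$ and $\hat B_n$ for the values of $\I$ and $B_n$ at $\hat\theta$, and let
\[
\Lambda_n=2\Big\{\inf_{\theta:\,\rho=\rho_0}\mathcal L(\theta)-\inf_\theta\mathcal L(\theta)\Big\}
\]
be the likelihood ratio statistic at the true value $\rho_0$. When the degrees are very unequal, the error $o(\sigma_n^2)$ in Theorem~\ref{thm:normal} can exceed $\I^{-1/2}$. The following assumption permits a finer analysis. It holds automatically under the hypothesis $\rho=0$.

\begin{assumpB}\label{as:B2}
There is a constant $\bar\rho$ such that $\rho_0\le\bar\rho$.
\end{assumpB}

\begin{theorem}\label{thm:inference}
Let Assumptions~\ref{as:upper} and \ref{as:B1} hold.
\begin{enumerate}
\item $\Lambda_n=\I(\hat\rho-\rho_0)^2\{1+o_P(1)\}$.
\item If Assumption~\ref{as:B2} also holds, then $B_n=O(\bar a+\sigma_n)$, $\hat B_n-B_n=o_P(1)$, and
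\[
\hat\I^{1/2}(\hat\rho-\rho_0)-\hat B_n\overset{d}{\longrightarrow}\mathcal N(0,1).
\]
\item If in addition $\bar a\to0$, then $\hat\I^{1/2}(\hat\rho-\rho_0)\overset{d}{\to}\mathcal N(0,1)$ and $\Lambda_n\overset{d}{\to}\chi^2_1$.
\end{enumerate}
\end{theorem}

\begin{remark}
Comparing $\hat\I^{1/2}\hat\rho-\hat B_n$ with normal quantiles gives a test of $\rho=0$ throughout the region of consistency. If $\bar a\to0$, so that the network is sparse, the ordinary likelihood ratio test needs no correction, however unequal the degrees are.
\end{remark}

\section{Examples}

\subsection{Comparable nodes}

Suppose that Assumption~\ref{as:upper} holds and that all $\alpha_i$ and $\beta_i$ are within a constant of $\frac12\log(D/n)$. Then $d_{i1}\asymp d_{i2}\asymp D$ and $d_{i3}\asymp e^{\rho_0}D^2/n$. It follows that $s_i\asymp D$, $N\asymp\min(nD,e^{\rho_0}D^2)$ and
\[
\delta_n\asymp\sqrt{\frac{\log n}{D}}+\frac{1}{e^{\rho_0/2}D}.
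\]
Locally uniform consistency thus holds exactly when $D/\log n\to\infty$ and the expected number of mutual dyads diverges.

If $\rho_0$ is bounded, the standard error of $\hat\alpha_i-\hat\alpha_j$ is $\gtrsim D^{-1/2}$, while $\|b_n\|_\infty\lesssim1/D$. The usual confidence intervals for these contrasts are therefore valid. So is the likelihood ratio test for $\rho$, in the whole range $\log n\ll D\ll n$.

\subsection{Strong reciprocity}

In a sparse network, a fixed share of the ties can be returned only if $\rho_0\to\infty$. The next result shows that Assumption~\ref{as:B2} cannot be dropped from the last part of Theorem~\ref{thm:inference}.

\begin{proposition}\label{prop:failure}
Let $\alpha_i=\beta_i=-\rho_0/2$ for all $i$. Then all ports have the same expected degree $D$, and a tie is returned with probability $1/2$. If $\log n\ll D\ll n$, then $\bar a\to0$, $\I\sim nD/6$, and
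\[
\hat\rho-\rho_0=\frac{2}{3D}\{1+o_P(1)\},\qquad \Lambda_n=\frac{2n}{27D}\{1+o_P(1)\}.
\]
In particular, the chi-squared test rejects the true value of $\rho$ with probability tending to one.
\end{proposition}

\section{Discussion}

Under Assumption~\ref{as:upper}, we have determined when the $p_1$ model can be estimated and shown that maximum likelihood is then rate optimal. Several questions remain. When Assumption~\ref{as:B1} fails because some degrees are small, $\rho$ alone may still be estimable \citep{FJTY}, and we have not studied the profile likelihood there. When $\rho_0\to\infty$, we identify the centre $b_n$ only to first order, which need not suffice for confidence intervals. Dyadic covariates would be a natural further extension.

\appendix

\section{Proof of Proposition~\ref{prop:gram}}

Write $\|\zeta\|_d^2=\sum_ud_u\zeta_u^2$ and $\|F\|_{1/d}^2=\sum_uF_u^2/d_u$. These norms are dual. For a port $u$ of type $\tau$ put $M_u=M_\tau$. The three entries of $\zeta$ at node $i$ form the vector $\zeta_i$, and $|\zeta|_i=\|\zeta_i\|_\infty$. For a vector $\eta$ indexed by cells and $k\in e$, let $\bar\eta_k=\sum_{l\in e}p_l\eta_l$. Then $(W\eta)_k=p_k(\eta_k-\bar\eta_k)$.

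\subsection{Elementary bounds}

Each dyad is empty with probability at least $\pi_0=(1+3K^2)^{-1}$. Hence, for $k=\{u,v\}$,
\begin{equation}\label{eq:W}
\pi_0a_ua_v\le p_k\le a_ua_v,\qquad \pi_0\diag(p)\preceq W\preceq\diag(p),
\end{equation}
where the lower bound on $W$ follows from Cauchy--Schwarz. Summation gives $\pi_0a_u(M_u-K)\le d_u\le a_uM_u$ and $N\le M_\tau^2$. Since $N\ge16K^2$, we have $M_\tau\ge4K$, and so
\begin{equation}\label{eq:deg}
d_u\asymp a_uM_u,\qquad \|a\|_{1/d}\lesssim1,\qquad a^T|\zeta|\lesssim\|\zeta\|_d .
\end{equation}

Let $G_i$ be the $3\times3$ diagonal block of $G$ at node $i$, let $\Gloc$ be the block diagonal matrix formed by these blocks, and put $\Goff=\tG-\Gloc$. If $u$ and $v$ belong to different nodes, then $G_{uv}=W_{kl}$, where $k\ni u$ and $l\ni v$ are cells of the dyad joining the two nodes. Therefore
\begin{equation}\label{eq:off}
|\Goff|\lesssim aa^T,\qquad |\Goff\zeta|\lesssim\|\zeta\|_d\,a .
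\end{equation}

The block $G_i$ is the sum of the covariance matrices of the dyads at $i$. Thus $\pi_0\diag(d_i)\preceq G_i\preceq\diag(d_i)$. Moreover, the diagonal entry in row $u$ exceeds the sum of the absolute values of the other entries by at least $\pi_0d_u$. Looking at the row in which $|\zeta_u|$ is largest, as in \citet{Varah}, gives
\begin{equation}\label{eq:varah}
|\zeta|_i\le\pi_0^{-1}\max_\tau|(G_i\zeta_i)_\tau|/d_{i\tau}.
\end{equation}
The same holds for principal submatrices of $G_i$.

Finally, divide the ports into two \emph{groups}: those of type 1 or 2, and those of type 3. Let $k\ni u$ and $l$ be cells of $\{i,j\}$ in different groups, with $u$ at node $i$. Then $p_kp_l\le Ka_u(a_{j1}+a_{j2})a_{j3}$. Summing over $j$ yields
\begin{equation}\label{eq:cross}
\sum_{v\text{ not in the group of }u}|\tG_{uv}|\lesssim a_u\min(M_1,M_3).
\end{equation}

\subsection{Inverting the Gram matrix of the ports}

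\begin{lemma}\label{lem:ports}
We have $\zeta^T\tG\zeta\asymp\|\zeta\|_d^2$. If $|F|\le d$, then $\|\tG^{-1}F\|_\infty\lesssim1$.
\end{lemma}

\begin{proof}
Put $x_\tau=\sum_ia_{i\tau}\zeta_{i\tau}$. By \eqref{eq:W}, $\zeta^T\tG\zeta$ is of the same order as
\[
\sum_{k=\{u,v\}}a_ua_v(\zeta_u+\zeta_v)^2+(x_1-x_2)^2=\sum_ua_uM_u\zeta_u^2+x_1^2+x_2^2+x_3^2-x_0 .
\]
Here $x_0=\sum_i\{a_{i1}a_{i2}(\zeta_{i1}+\zeta_{i2})^2+2a_{i3}^2\zeta_{i3}^2\}$ accounts for the missing loops, and $0\le x_0\le2K\sum_ua_u\zeta_u^2$. The first claim follows from $M_u\ge4K$ and \eqref{eq:deg}.

Next let $\mathcal S$ be one of the two groups or the set of all ports. Suppose that $\zeta$ is supported on $\mathcal S$ and that $|(\tG\zeta)_u|\le d_u$ for $u\in\mathcal S$. The first claim gives
\[
\|\zeta\|_d\lesssim\Big(\sum_{u\in\mathcal S}d_u\Big)^{1/2}\lesssim\max_{\mathcal S}M_u .
\]
By \eqref{eq:off} and \eqref{eq:varah},
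\begin{equation}\label{eq:onescale}
\|\zeta\|_\infty\lesssim\max_{\mathcal S}M_u\big/\min_{\mathcal S}M_u .
\end{equation}
For either group the right-hand side equals one.

Now let $\zeta=\tG^{-1}F$ and $\varrho=\min(M_1,M_3)/\max(M_1,M_3)$. Let $z_+$ and $z_-$ be the maxima of $|\zeta_u|$ over the group with the larger and the smaller value of $M_u$. Apply \eqref{eq:onescale} to each group, after moving the contribution of the other group to the right-hand side. By \eqref{eq:cross},
\[
z_+\le C(1+\varrho z_-),\qquad z_-\le C(1+z_+).
\]
If $C^2\varrho\le1/2$, both maxima are bounded. Otherwise, apply \eqref{eq:onescale} to the set of all ports.
\end{proof}

\subsection{Imposing the constraints}

Define $P\in\R^{3n\times n}$ by $(P^T\zeta)_i=2(\zeta_{i3}-\zeta_{i1}-\zeta_{i2})$. The range of $J$ is
\[
\V=\{\zeta:P^T\zeta=t\one\text{ for some }t=t(\zeta)\},
\]
and $t(J\theta)=\rho$. Its orthogonal complement is $\{P\lambda:\one^T\lambda=0\}$. The vector $\Gamma F$ is the unique $\zeta\in\V$ with $\tG\zeta-F\perp\V$. Define $\Gamma_0$ in the same way for $\V_0=\ker P^T$, which corresponds to known $\rho$.

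Let $S=P^T\tG^{-1}P$. Then
\begin{equation}\label{eq:I}
\I=\min_{P^T\zeta=\one}\zeta^T\tG\zeta=\one^TS^{-1}\one .
\end{equation}
The minimum is unchanged if $\tG$ is replaced by $G$, because a multiple of $\kappa$ can be added to make $q^T\zeta=0$. Put
\[
\omega=S^{-1}\one/\I,\qquad g=\tG^{-1}P\omega .
\]
Then $g\in\V$, $t(g)=1/\I$, and $g^T\tG\zeta=t(\zeta)$ for $\zeta\in\V$. Consequently,
\begin{equation}\label{eq:split}
\Gamma=\Gamma_0+\I gg^T,\qquad t(\Gamma F)=g^TF .
\end{equation}
Since $\kappa\in\V_0$ and $\tG\kappa=2M_1q$, we also have
\begin{equation}\label{eq:gauge}
q^Tg=0,\qquad Gg=P\omega,\qquad \Gamma q=\Gamma_0q=\kappa/(2M_1).
\end{equation}

\begin{lemma}\label{lem:constr}
\begin{enumerate}
\item[(a)] $\I\asymp N$, and $|(S^{-1}f)_i|\lesssim w_i\|f\|_\infty$ for $f\in\R^n$. In particular $|\omega_i|\lesssim w_i/N$ and $\|g\|_\infty\lesssim1/N$.
\item[(b)] If $|F|\le d$, then $\|\Gamma F\|_\infty+\|\Gamma_0F\|_\infty\lesssim1$.
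\item[(c)] If $s_{(1)}\ge1$, then $|(\Gamma_0)_{uv}|\lesssim1/s_i$ for every port $u$ of node $i$ and every port $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Lemma~\ref{lem:ports} gives $\lambda^TS\lambda\asymp\sum_i\lambda_i^2/w_i$, and hence $\I\asymp N$. Let $\|f\|_\infty\le1$, $\lambda=S^{-1}f$ and $\zeta=\tG^{-1}P\lambda$. Then $P^T\zeta=f$ and $\|\zeta\|_d^2\asymp f^TS^{-1}f\lesssim N$. As $\sqrt N\le M_u$, \eqref{eq:off} gives $|\Goff\zeta|\lesssim d$.

With $P_0=2(-1,-1,1)^T$, \eqref{eq:varah} now shows that $\zeta_i=\lambda_iG_i^{-1}P_0+O(1)$. Thus
\[
f_i=\lambda_iP_0^TG_i^{-1}P_0+O(1).
\]
Since $P_0^TG_i^{-1}P_0\ge4/w_i$, we obtain $|\lambda_i|\lesssim w_i$. Taking $f=\one$ bounds $\omega$. Then $|P\omega|\lesssim d/N$, and Lemma~\ref{lem:ports} bounds $g$.

(b) By Lemma~\ref{lem:ports} and (a), both $f=P^T\tG^{-1}F$ and $t=\omega^Tf$ are bounded. The vector $\lambda=S^{-1}(f-t\one)$ satisfies $\one^T\lambda=0$ and $|P\lambda|\lesssim d$. Furthermore, $\zeta=\tG^{-1}(F-P\lambda)$ satisfies $P^T\zeta=t\one$. So $\zeta=\Gamma F$, and it is bounded by Lemma~\ref{lem:ports}. Replacing $t$ by zero gives $\Gamma_0F$.

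(c) For $\xi\in\V_0$, any two entries at a node determine the third. Hence $\sum_\tau d_{i\tau}\xi_{i\tau}^2\gtrsim s_i|\xi|_i^2$. Let $\xi$ be column $v$ of $\Gamma_0$. Then $\|\xi\|_d^2\asymp\xi^T\tG\xi=\xi_v\lesssim\|\xi\|_d$, so $\|\xi\|_d\lesssim1$. The restriction of $\xi$ to node $i$ lies in $\V_0$. Testing the equation that defines $\xi$ against this restriction, and using \eqref{eq:off}, gives $s_i|\xi|_i^2\lesssim\xi_i^TG_i\xi_i\lesssim|\xi|_i$.
\end{proof}

Proposition~\ref{prop:gram} follows from Lemma~\ref{lem:ports} and Lemma~\ref{lem:constr}(a),(b).

\section{Proof of Theorem~\ref{thm:consistency}}

Except in Section~\ref{sec:lower}, Assumption~\ref{as:B1} holds from now on and $n$ is large. We write $\sigma=\sigma_n$.

\subsection{Controlling the linear term}

Put $t^*=t(\zeta^*)=g^TX^T(Y-p)$. By \eqref{eq:gauge} and $X\kappa=0$, we have $q^T\zeta^*=0$, $\Var(t^*)=1/\I$ and
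\begin{equation}\label{eq:cov}
\Cov(\zeta^*)=\Gamma G\Gamma=\Gamma-\frac{\kappa\kappa^T}{4M_1^2}\preceq\tG^{-1}.
\end{equation}
In particular, $\E(F^T\zeta^*)^2\lesssim\|F\|_{1/d}^2$ for every fixed $F$.

\begin{lemma}\label{lem:linear}
We have $\|\zeta^*\|_\infty=O_P(\delta_n)$, $\|t^*\|_{L^4}\lesssim N^{-1/2}$ and $\|\zeta_u^*\|_{L^4}\lesssim\sigma$. If $d_u\ge1$, then also $\|\zeta_u^*\|_{L^4}\lesssim d_u^{-1/2}$.
\end{lemma}

\begin{proof}
By \eqref{eq:split}, $\zeta^*=\Gamma_0X^T(Y-p)+\I t^*g$. The second term is $O_P(N^{-1/2})$ in the supremum norm. An entry of the first term at node $i$ is a sum over dyads of independent centred variables. By Lemma~\ref{lem:constr}(c) and $\Gamma_0G\Gamma_0\preceq\Gamma_0$, both the summands and the variance are $O(1/s_i)$. Bernstein's inequality bounds the probability that this entry exceeds $x\le1$ in absolute value by $2\exp(-cs_ix^2)$. For $x=L\delta_n$, the sum of these bounds is at most $6\sum_{j\ge1}(j+1)^{-cL^2}$, which tends to zero as $L\to\infty$.

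A sum of independent centred variables that are bounded by $x$ and have total variance $V$ has fourth moment at most $3V^2+x^2V$. The remaining claims therefore follow from three bounds. First, $\|g\|_\infty\lesssim1/N$. Second, $|\Gamma_{uv}|\lesssim\sigma^2$, by \eqref{eq:split} and Lemma~\ref{lem:constr}. Third, $|\Gamma_{uv}|\lesssim1/d_u$, by \eqref{eq:key} and symmetry.
\end{proof}

\subsection{Success of the construction}\label{sec:success}

Let $W^\sharp$ be the block diagonal matrix with entries $p_k1\{k=l\}+p_kp_l$ for cells $k,l$ of the same dyad. The matrix $G^\sharp=X^TW^\sharp X$ is symmetric and non-negative, and $G^\sharp\one\le4d$.

If $\|\zeta\|_\infty\le\epsilon$, then $p_k(\zeta)=p_k\{1+O(\epsilon)\}$. The Jacobian of $r$ is then bounded entrywise by $C\epsilon G^\sharp$. With $\mathcal M=C|\Gamma|G^\sharp$, we obtain for all $\zeta,\zeta'$
\begin{equation}\label{eq:lip}
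|\Gamma r([\zeta])-\Gamma r([\zeta'])|\le\epsilon\mathcal M|\zeta-\zeta'| .
\end{equation}
By \eqref{eq:key} and the symmetry of $\Gamma$ and $G^\sharp$,
\begin{equation}\label{eq:schur}
\mathcal M\one\lesssim\one,\qquad d^T\mathcal M\lesssim d^T .
\end{equation}
The right-hand side of \eqref{eq:witness} is thus a contraction in the supremum norm, with factor at most $1/2$. It has a unique fixed point $\zeta^\dagger\in\V$, and $\|\zeta^\dagger\|_\infty\le2\|\zeta^*\|_\infty$ because $r(0)=0$. By \eqref{eq:gauge}, $q^T\zeta^\dagger=0$, so that $\Gamma G\zeta^\dagger=\zeta^\dagger$.

By Lemma~\ref{lem:linear}, $\|\zeta^*\|_\infty\le\epsilon/2$ with probability tending to one. On this event the truncation is inactive, and \eqref{eq:witness} reduces to $\Gamma X^T\{Y-p(\zeta^\dagger)\}=0$. Writing $\zeta^\dagger=Jh$, this says that $\nabla\mathcal L(\theta_0+h)=0$. A shift of size at most $\|\zeta^\dagger\|_\infty$ takes $\theta_0+h$ into $\Theta$. So $\hat\theta$ exists, is unique, and satisfies $\|\hat\theta-\theta_0\|_\infty\lesssim\|\zeta^*\|_\infty$.

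On $\Tloc$, all weights and expected degrees change by bounded factors. The argument is therefore uniform in the true value, which proves part 1.

\subsection{The lower bound}\label{sec:lower}

For $\zeta\in\V$ with $\|\zeta\|_\infty\le1$, let $L_\zeta$ be the likelihood ratio of $p(\zeta)$ against $p$. It is a product of independent bounded factors with mean one. The factor of dyad $e$ has variance $\lesssim\sum_{k\in e}p_k(X\zeta)_k^2$. Hence $\E L_\zeta^2\le\exp(C\|\zeta\|_d^2)$. Let $c_1>0$ be a small constant.

First take $x=c_1\min(N^{-1/2},1)$. At each node, let $\zeta$ equal $\pm x$ on a port of smallest expected degree and zero on the other two, with signs chosen so that $P^T\zeta=2x\one$. Then $\|\zeta\|_d^2=x^2N\le1$, so $\E L_\zeta^2\lesssim1$. This alternative changes $\rho$ by $2x$.

Next fix $\ell\le n$ and take $x=c_1\min\{(\log(\ell+1)/s_{(\ell)})^{1/2},1\}$. For each of the $\ell$ nodes with the smallest $s_i$, choose $\zeta^{(i)}\in\V_0$ equal to $\pm x$ on its two ports of smallest expected degree and zero elsewhere. Let $L_i$ be the corresponding likelihood ratio. As $\|\zeta^{(i)}\|_d^2\le2c_1^2\log(\ell+1)$, we have $\E L_i^2\le\ell+1$. Two different $L_i$ have only one dyad in common, so $\E L_iL_j\lesssim1$. It follows that $\E(\ell^{-1}\sum_iL_i)^2\lesssim1$. Each of these alternatives changes some log-odds by $x$.

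In both cases the alternatives, once shifted into $\Theta$, lie in $\Tloc$ at distance at least $x/5$ from $\theta_0$. Let $\mathbb Q$ be their uniform mixture and $\Omega=\{\|\tilde\theta-\theta_0\|_\infty\ge x/10\}$. By Cauchy--Schwarz, $\mathbb Q(\Omega)^2\le C\,\Prob_{\theta_0}(\Omega)$. So either $\Prob_{\theta_0}(\Omega)\ge1/(4C)$, or $\mathbb Q(\Omega^c)\ge1/2$. In the second case the error exceeds $x/10$ with probability at least $1/2$ under some alternative. Choosing the construction with the largest $x$ proves part 2. \qed

\section{Proof of Theorem~\ref{thm:normal}}

\subsection{Fluctuations of the witness}

We use the inequality of \citet{ES} in the following form \citep[Theorem 3.1]{BLM}. If $Z$ is a square integrable function of independent variables indexed by $e$, and $Z_e$ is any square integrable function of all but the $e$th variable, then $\Var(Z)\le\sum_e\E(Z-Z_e)^2$.

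\begin{lemma}\label{lem:ES}
For every $F\in\R^{3n}$, $\Var\{F^T(\zeta^\dagger-\zeta^*)\}\lesssim\epsilon^2\|F\|_{1/d}^2$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz and \eqref{eq:schur},
\[
\|\mathcal M\zeta\|_d^2\lesssim d^T\mathcal M\zeta^2\lesssim\|\zeta\|_d^2 .
\]
Hence $\mathcal R=\sum_{j\ge1}(\epsilon\mathcal M)^j$ has norm $O(\epsilon)$ for both $\|\cdot\|_\infty$ and $\|\cdot\|_d$. By duality, $\mathcal R^T$ has norm $O(\epsilon)$ for $\|\cdot\|_{1/d}$. The matrix $|\Gamma|\diag(d)$ also satisfies \eqref{eq:schur}, so $|\Gamma|$ is bounded from $\|\cdot\|_{1/d}$ to $\|\cdot\|_d$. The deterministic vector $\xi=|\Gamma|\mathcal R^T|F|$ therefore satisfies $\|\xi\|_d\lesssim\epsilon\|F\|_{1/d}$.

Let $Z=F^T(\zeta^\dagger-\zeta^*)$, and let $Z_e$ be its value after dyad $e$ has been emptied. If $e$ is already empty, then $Z=Z_e$. If $e$ is in cell $k=\{u,v\}$, the resulting change $\Delta^*$ in $\zeta^*$ is, up to sign, the sum of columns $u$ and $v$ of $\Gamma$. By \eqref{eq:lip}, the change $\Delta^\dagger$ in $\zeta^\dagger$ satisfies
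\[
|\Delta^\dagger-\Delta^*|\le\epsilon\mathcal M\big(|\Delta^*|+|\Delta^\dagger-\Delta^*|\big).
\]
Iterating gives $|\Delta^\dagger-\Delta^*|\le\mathcal R|\Delta^*|$, and hence $|Z-Z_e|\le\xi_u+\xi_v$. We conclude that
\[
\Var(Z)\le\sum_{k=\{u,v\}}p_k(\xi_u+\xi_v)^2\le2\|\xi\|_d^2. \qedhere
\]
\end{proof}

\subsection{The limiting distribution}

Define $b_n$ by $Jb_n=\E\zeta^\dagger$. For a contrast $\gamma$, put
\[
\xi=J\tH^{-1}\gamma,\qquad F=\tG\xi,\qquad V=\gamma^T\tH^{-1}\gamma=\xi^T\tG\xi .
\]
Then $\gamma^Th=F^TJh$ for every $h$, and $\|F\|_{1/d}^2\lesssim V$ by Lemma~\ref{lem:ports}. As $\gamma$ is a contrast, $F^T\kappa=0$. This gives $q^T\xi=0$ and $V=\xi^TG\xi$. Since the construction succeeds with probability tending to one, Lemma~\ref{lem:ES} yields
\begin{equation}\label{eq:linear}
\gamma^T(\hat\theta-\theta_0-b_n)=\xi^TX^T(Y-p)+o_P(V^{1/2}).
\end{equation}
The leading term is a sum of independent centred variables with total variance $V$. They are $O(\|\xi\|_\infty)$, and $|\xi_u|\le(\Gamma_{uu}V)^{1/2}\lesssim\sigma V^{1/2}$. Lindeberg's condition holds, and asymptotic normality follows.

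Let a prime denote evaluation at $\theta'\in\Theta$, where $x=\|\theta'-\theta_0\|_\infty\le1$. Weights and cell probabilities change by factors $1+O(x)$. Hence
\begin{equation}\label{eq:perturb}
|\tG'-\tG|\lesssim x(G^\sharp+aa^T),\qquad -Cx\,\tG\preceq\tG'-\tG\preceq Cx\,\tG .
\end{equation}
The second statement follows from the first, since $|\zeta|^T(G^\sharp+aa^T)|\zeta|\lesssim\|\zeta\|_d^2$. Taking $\theta'=\hat\theta$ shows that the estimated variance is $V\{1+o_P(1)\}$.

\subsection{The centre}

Let $\eta=X\zeta$. Taylor expansion shows that the quadratic part of $r$ is
\begin{equation}\label{eq:r2}
r_2(\zeta)=X^TR(\zeta),\qquad R_k(\zeta)=\tfrac12(W\eta^2)_k-\bar\eta_k(W\eta)_k .
\end{equation}
For a cell $k$ of $\{i,j\}$, $R_k/p_k$ is a quadratic form in $(\zeta_i,\zeta_j)$ with bounded coefficients. For $\|\zeta\|_\infty\le1$, the Taylor remainder is $O\{p_k(|\zeta|_i+|\zeta|_j)^3\}$. The $j$th entry of $J^Tr_2(Jh)$ is $\frac12h^T(\partial H/\partial\theta_j)h$, and $\partial H/\partial\theta_j$ annihilates the shift. By \eqref{eq:cov} and \eqref{eq:witness},
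\begin{equation}\label{eq:bias}
Jb_n^{(1)}=-\Gamma\,\E r_2(\zeta^*),\qquad Jb_n=-\Gamma\,\E r([\zeta^\dagger]).
\end{equation}

Applying \eqref{eq:lip} with $\zeta'=0$ and iterating gives $|\zeta^\dagger-\zeta^*|\le\mathcal R|\zeta^*|$. Truncation changes a number $x$ by at most $x^2/\epsilon$. By Minkowski's inequality and Lemma~\ref{lem:linear},
\[
\max_u\big\|[\zeta^\dagger]_u-\zeta^*_u\big\|_{L^2}\lesssim\epsilon\sigma+\sigma^2/\epsilon\lesssim\epsilon\sigma .
\]
It follows that $|\E r_2(\zeta^*)|\lesssim\sigma^2d$ and $|\E r([\zeta^\dagger])-\E r_2(\zeta^*)|\lesssim\epsilon\sigma^2d$. An application of \eqref{eq:key} completes the proof. \qed

\section{Proof of Theorem~\ref{thm:inference}}

Part 3 is immediate from parts 1 and 2. We prove part 1 first. For part 2 we isolate the quadratic term of $\hat\rho$, show that the rest is negligible, and then bound and estimate its mean.

\subsection{The likelihood ratio}

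The argument of Section~\ref{sec:success}, with $\Gamma_0$ in place of $\Gamma$, shows that the minimizer $\hat\theta^{\,0}$ under $\rho=\rho_0$ exists with probability tending to one and is consistent in the supremum norm. If $\|\theta-\theta_0\|_\infty\le x\le1$, all four probabilities of each dyad change by factors $1+O(x)$. So does the variance of any function of a dyad, and hence so does $h^TH(\theta)h$ for every $h$.

A second-order expansion of $\mathcal L(\hat\theta^{\,0})$ around $\hat\theta$, together with \eqref{eq:I}, gives $\Lambda_n\ge\{1-o_P(1)\}\I(\hat\rho-\rho_0)^2$. For the reverse inequality, let $Jh=\I g$. Then $\|h\|_\infty\lesssim1$, $h^THh=\I$, and $\hat\theta-(\hat\rho-\rho_0)h$ has reciprocity parameter $\rho_0$. Expanding $\mathcal L$ at this point around $\hat\theta$ completes the proof of part 1.

\subsection{The quadratic term}

Let $\nu=WXg$. Let $U$ be the symmetric matrix with $U_{uv}=\nu_k/2$ if $k=\{u,v\}$ is a cell, and $U_{uv}=0$ otherwise. With $\eta=X\zeta$, define
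\[
\Q(\zeta)=\sum_i\omega_i(\zeta_{i3}^2-\zeta_{i1}^2-\zeta_{i2}^2)-\sum_k\nu_k\eta_k\bar\eta_k .
\]
Since $\eta_k^2=(X\zeta^2)_k+2\zeta_u\zeta_v$ and $Gg=P\omega$, \eqref{eq:r2} gives $g^Tr_2(\zeta)=\Q(\zeta)+\zeta^TU\zeta$. By \eqref{eq:split} and \eqref{eq:bias},
\begin{equation}\label{eq:brho}
b^{(1)}_{n,\rho}=-\E\Q(\zeta^*)-\E\,\zeta^{*T}U\zeta^* .
\end{equation}

For the rest of this appendix Assumption~\ref{as:B2} holds. Write $M=M_1$, $m=M_3$ and $m_i=a_{i3}$. Then $m_i\lesssim a_{i1}a_{i2}$, which implies
\[
m_i\lesssim a_{i\tau}\ \text{ for all }\tau,\qquad m\lesssim\bar aM,\qquad w_i\asymp m_im,\qquad \I\asymp m^2,\qquad s_i\lesssim\min(d_{i1},d_{i2}).
\]
In particular, $1/M\lesssim1/m\lesssim\sigma$.

\begin{lemma}\label{lem:fine}
If $|F|\le a$, then $|(\tG^{-1}F)_u|\lesssim1/M_u$. Consequently, for every cell $k$ of $\{i,j\}$,
\begin{equation}\label{eq:fine}
|\omega_i|\lesssim\frac{m_i}m,\qquad |g_u|\lesssim\frac1{mM_u},\qquad |\nu_k|\le(W^\sharp X|g|)_k\lesssim\frac{p_k}{mM}+\frac{m_im_j}{m^2}.
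\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta=\tG^{-1}F$. Then $\|\zeta\|_d\lesssim\|a\|_{1/d}\lesssim1$, so $|\Gloc\zeta|\lesssim a$ by \eqref{eq:off}. Now \eqref{eq:varah} gives $\|\zeta\|_\infty\lesssim1/m$. By \eqref{eq:cross}, $\zeta_{i3}$ contributes $O(a_u)$ to the rows $u=(i,1),(i,2)$ of $\Gloc\zeta$. Applying \eqref{eq:varah} to the remaining $2\times2$ block gives $|\zeta_{i1}|+|\zeta_{i2}|\lesssim1/M$.

The bound on $\omega$ is Lemma~\ref{lem:constr}(a). It implies $|P\omega|\lesssim a/m$, which gives the bound on $g$ and then that on $\nu$.
\end{proof}

Introduce the norm and the dyad sums
\[
\|\zeta\|_\circ^2=\sum_{i,\tau}(a_{i\tau}^2+m_i)\zeta_{i\tau}^2,\qquad \phi_e(\zeta)=\sum_{k\in e}p_k(X|\zeta|)_k .
\]
From $p_k\le a_ua_v$ and \eqref{eq:fine} we obtain
\begin{equation}\label{eq:phi}
\sum_e\phi_e(\zeta)^2\lesssim\bar aM\|\zeta\|_\circ^2,\qquad \sum_e\sum_{k\in e}|\nu_k|(X|\zeta|)_k\,\phi_e(\zeta)\lesssim\frac{\bar a}m\|\zeta\|_\circ^2 .
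\end{equation}
For the second inequality, the term $p_k/(mM)$ of \eqref{eq:fine} is handled by the first inequality. The term $m_im_j/m^2$ is handled by $\phi_e(\zeta)\lesssim\bar a(|\zeta|_i+|\zeta|_j)$. It follows that $|\Q(\zeta)|\lesssim\|\zeta\|_\circ^2/m$.

For $\tau=1,2$ we have $(a_{i\tau}^2+m_i)/d_{i\tau}\lesssim(a_{i1}+a_{i2})/M$, which has a bounded sum over $i$. Also $\zeta^*_{i3}=\zeta^*_{i1}+\zeta^*_{i2}+t^*/2$. Lemma~\ref{lem:linear} and Minkowski's inequality give
\begin{equation}\label{eq:moment}
\E\|\zeta^*\|_\circ^4\lesssim1 .
\end{equation}

For a port $u$ of node $i$, \eqref{eq:fine} gives $|U_{uv}|\lesssim m^{-1}(a_u/M+m_i/m)a_v$. Hence $\sum_u\|(U\zeta^*)_u\|_{L^2}\lesssim1/m$, by \eqref{eq:cov} and \eqref{eq:deg}. With Lemma~\ref{lem:linear} and \eqref{eq:brho}, this yields
\begin{equation}\label{eq:B}
\|U\zeta^*\|_1=O_P(1/m),\qquad B_n=-\I^{1/2}\,\E\Q(\zeta^*)+O(\sigma).
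\end{equation}

\subsection{Controlling the remainder}

\begin{lemma}\label{lem:expansion}
$\I^{1/2}(\hat\rho-\rho_0)=\I^{1/2}t^*+B_n+o_P(1)$.
\end{lemma}

\begin{proof}
Let $\zeta=J(\hat\theta-\theta_0)$ and $t=\hat\rho-\rho_0$. We work on the event $\|\zeta\|_\infty+\|\zeta^*\|_\infty\le\epsilon$, whose probability tends to one. The idea is to expand in the relative errors of the weights, $z=\exp(\zeta)-1$, in which the odds are bilinear. Since $\hat\theta$ and $\theta_0$ lie in $\Theta$, we have $q^Tz=0$. Put
\[
\Delta=z-\zeta^*,\qquad Z=1+\|\Delta\|_\circ^2 .
\]
By \eqref{eq:moment}, $\|\zeta\|_\circ^2=O_P(Z)$.

\textbf{Step 1: An exact identity.} The relative errors of the odds are $y=Xz+\chi$, where $\chi_k=z_uz_v$. Direct calculation gives $p_k(\zeta)=p_k(1+y_k)/(1+\bar y_k)$, and therefore
\[
p(\zeta)-p=W(Xz+f),\qquad f_k=\chi_k-\frac{y_k\bar y_k}{1+\bar y_k}.
\]
Both $X^T\{Y-p(\zeta)\}$ and $X^T(Y-p)-\tG\zeta^*$ are orthogonal to $\V$. Hence
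\begin{equation}\label{eq:exact}
\tG\Delta+X^TWf\perp\V .
\end{equation}
Testing against $g$ gives $t^*=\omega^TP^Tz+\nu^Tf$. We expand $z$ to second order in $\zeta$ in the first term, and use $y_k=(X\zeta)_k\{1+O(\epsilon)\}$ and \eqref{eq:phi} in the second. This gives
\begin{equation}\label{eq:texp}
t^*=t+\Q(\zeta)+z^TUz+O(\epsilon\|\zeta\|_\circ^2/m).
\end{equation}

\textbf{Step 2: A bound on $\|\Delta\|_d$.} Let $\psi$ be the vector supported on the ports of type 3 with $P^T\psi=P^T(z-\zeta)$. Then $|\psi_{i3}|\lesssim\epsilon|\zeta|_i$ and $\Delta-\psi\in\V$. Testing \eqref{eq:exact} against $\Delta-\psi$ and using Lemma~\ref{lem:ports}, we find
\[
\|\Delta\|_d\lesssim\|\psi\|_d+\|X^TWf\|_{1/d},\qquad \|\psi\|_d^2\lesssim\epsilon^2M\|\zeta\|_\circ^2 .
\]
For $k\in e$ we have $(Wf)_k=p_k\chi_k+O\{\epsilon p_k\phi_e(\zeta)\}$. By Cauchy--Schwarz and \eqref{eq:phi}, the error term contributes $O(\epsilon M^{1/2}\|\zeta\|_\circ)$ to $\|X^TWf\|_{1/d}$.

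The main term contributes $z_u(\Pi z)_u$ to entry $u$ of $X^TWf$, where $\Pi_{uv}=p_k$ if $k=\{u,v\}$ is a cell and $\Pi_{uv}=0$ otherwise. Since $0\le\Pi\le aa^T$, \eqref{eq:deg} and \eqref{eq:cov} give $\|\Pi\Delta\|_{1/d}\lesssim\|\Delta\|_d$ and $\E\|\Pi\zeta^*\|_{1/d}^2\lesssim1$. Altogether,
\[
\|\Delta\|_d\lesssim\epsilon\big\{M^{1/2}\|\zeta\|_\circ+O_P(1)+\|\Delta\|_d\big\},
\]
and so $\|\Delta\|_d^2/M=o_P(Z)$.

\textbf{Step 3: A bound on $\|\Delta\|_\circ$.} Write $z^TUz=(z+\Delta)^TU\zeta^*+\Delta^TU\Delta$. By \eqref{eq:B}, \eqref{eq:fine} and Cauchy--Schwarz,
\begin{equation}\label{eq:zUz}
m|z^TUz|\lesssim o_P(1)+\frac{(a^T|\Delta|)^2}{M}+\frac{(\sum_im_i|\Delta|_i)^2}{m}\lesssim o_P(Z)+\|\Delta\|_\circ^2 .
\end{equation}
Thus \eqref{eq:texp} gives $m|t-t^*|=O_P(Z)$. As $|t-t^*|\lesssim\epsilon$, we get $m(t-t^*)^2=o_P(Z)$.

Now $\Delta_{i3}=\Delta_{i1}+\Delta_{i2}+(t-t^*)/2+\psi_{i3}$, and $a_{i\tau}^2+m_i\lesssim d_{i\tau}/M$ for $\tau=1,2$. Therefore
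\[
\|\Delta\|_\circ^2\lesssim\|\Delta\|_d^2/M+m(t-t^*)^2+\epsilon^2\|\zeta\|_\circ^2=o_P(Z).
\]
By the definition of $Z$, this means that $\|\Delta\|_\circ=o_P(1)$.

\textbf{Step 4: Conclusion.} We now have $\|\zeta-\zeta^*\|_\circ=o_P(1)$, and so $\Q(\zeta)-\Q(\zeta^*)=o_P(1/m)$. By \eqref{eq:texp} and \eqref{eq:zUz},
\[
\I^{1/2}(t-t^*)=-\I^{1/2}\Q(\zeta^*)+o_P(1).
\]
By \eqref{eq:linear} for the contrast $\rho$, the left-hand side is within $o_P(1)$ of the deterministic sequence $\I^{1/2}b_{n,\rho}$. The variables $\I^{1/2}\Q(\zeta^*)$ are bounded in $L^2$ by \eqref{eq:moment}. Hence this sequence is bounded, and by uniform integrability it equals $-\I^{1/2}\E\Q(\zeta^*)+o(1)$. The claim follows from \eqref{eq:B}.
\end{proof}

\subsection{Bounding the bias}

By \eqref{eq:phi} and \eqref{eq:moment}, the second sum in $\Q(\zeta^*)$ has expectation $O(\bar a/m)$. In the first sum, $\sum_i|\omega_i|\lesssim1$ and
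\[
\zeta_{i3}^{*2}-\zeta_{i1}^{*2}-\zeta_{i2}^{*2}=2\zeta_{i1}^*\zeta_{i2}^*+t^*(\zeta^*_{i1}+\zeta^*_{i2})+t^{*2}/4 .
\]
By \eqref{eq:cov} and Lemma~\ref{lem:linear}, the expectation of this expression is $2\Gamma_{i1,i2}+O(\sigma/m)$.

Let $\xi$ be column $(i,2)$ of $\Gamma$. Then $\|\xi\|_d\lesssim\sigma$ and $\|\xi\|_\infty\lesssim1/d_{i2}$. The indicator vector of the two ports $(i,1)$ and $(i,3)$ lies in $\V$, so
\[
(\tG\xi)_{i1}+(\tG\xi)_{i3}=0 .
\]
The matrix $\Goff$ contributes $O(a_{i1}\sigma)$ to this equation. The first diagonal entry of $G_i$ is of order $a_{i1}M$. Every other entry in rows 1 and 3 of $G_i$ is bounded in absolute value by
\[
d_{i3}+a_{i1}a_{i2}\sum_ja_{j1}a_{j2}\lesssim a_{i1}a_{i2}\bar aM .
\]
It follows that $|\Gamma_{i1,i2}|=|\xi_{i1}|\lesssim(\bar a+\sigma)/M$. By \eqref{eq:B}, $B_n=O(\bar a+\sigma)$.

\subsection{Estimating the bias}

Identify $\Q$ with its symmetric matrix, and let $D_\circ$ be the diagonal matrix of $\|\cdot\|_\circ^2$. Since $\|\kappa\|_\circ^2\lesssim M$, equations \eqref{eq:cov}, \eqref{eq:moment} and \eqref{eq:B} give, uniformly on $\Tloc$,
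\begin{equation}\label{eq:trace}
\tr(D_\circ\Gamma)\lesssim1,\qquad B_n=-\I^{1/2}\tr(\Q\Gamma)+O(\sigma).
\end{equation}
Let $\theta'$ and $x$ be as in \eqref{eq:perturb}, with $x$ small. Then $\I'/\I=1+O(x)$ and $-Cx\Gamma\preceq\Gamma'-\Gamma\preceq Cx\Gamma$.

By \eqref{eq:perturb} and \eqref{eq:fine}, $|(\tG'-\tG)g|\lesssim xa/m$. We use the identities
\begin{align*}
\I'\omega'-\I\omega&=\I\,S'^{-1}P^T\tG'^{-1}(\tG'-\tG)g,\\
g'-g&=\tG'^{-1}\{P(\omega'-\omega)-(\tG'-\tG)g\}.
\end{align*}
Lemmas~\ref{lem:fine} and \ref{lem:constr}(a), applied to the first identity, give $|\omega_i'-\omega_i|\lesssim xm_i/m$. The second identity then gives $|g_u'-g_u|\lesssim x/(mM_u)$. So $\nu'-\nu$ obeys the final bound in \eqref{eq:fine} with an extra factor $x$, and
\[
-Cxm^{-1}D_\circ\preceq\Q'-\Q\preceq Cxm^{-1}D_\circ .
\]

If symmetric matrices satisfy $-D_j\preceq E_j\preceq D_j$ for $j=1,2$, then $|\tr(E_1E_2)|\le\tr(D_1D_2)$. To see this, add the non-negative numbers $\tr\{(D_1-E_1)(D_2\pm E_2)\}$ and $\tr\{(D_1+E_1)(D_2\mp E_2)\}$. Applying this inequality twice gives $|\tr(\Q'\Gamma')-\tr(\Q\Gamma)|\lesssim x/m$. By \eqref{eq:trace}, $|B_n'-B_n|\lesssim x+\sigma$.

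Taking $\theta'=\hat\theta$ gives $\hat B_n-B_n=o_P(1)$ and $\hat\I/\I=1+o_P(1)$. The variable $\I^{1/2}t^*$ is asymptotically standard normal, as shown after \eqref{eq:linear}. Part 2 of the theorem now follows from Lemma~\ref{lem:expansion}. \qed

\section{Proof of Proposition~\ref{prop:failure}}

All weights are equal, and every cell has probability $\pi=D/(n-1)\to0$. Hence $\bar a^2\sim\pi$, $N=nD$ and $\sigma^2\sim1/D$, and Assumptions~\ref{as:upper} and \ref{as:B1} hold.

By symmetry, $\omega_i=1/n$ and $g_i=(g_1,g_1,g_3)^T$ at every node. The equation $Gg=P\omega$ reads
\[
D\{2g_1-\pi(4g_1+2g_3)\}=-2/n,\qquad D\{2g_3-\pi(4g_1+2g_3)\}=2/n .
\]
Thus $-g_1\sim g_3\sim1/(nD)$ and $1/\I=2(g_3-2g_1)\sim6/(nD)$. Also $|\nu_k|\lesssim n^{-2}$.

We evaluate \eqref{eq:brho}, whose derivation did not use Assumption~\ref{as:B2}. The second sum in $\Q(\zeta^*)$ has expectation $O(\pi/D)$. By \eqref{eq:cov}, $\|(U\zeta^*)_u\|_{L^2}\lesssim n^{-3/2}D^{-1/2}$, so $\E\,\zeta^{*T}U\zeta^*=O(n^{-1/2}/D)$.

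It remains to treat the first sum in $\Q(\zeta^*)$. The matrix $\Gloc/D$ differs from the identity in $O(n)$ entries of size $O(\pi)$, and the entries of $\Goff/D$ are $O(1/n)$. So $\tG/D$ is within $o(\sqrt n)$ of the identity in Frobenius norm. If the columns of $E$ are an orthonormal basis of $\V$, then
\[
D\Gamma=E(E^T\tG E/D)^{-1}E^T .
\]
By Lemma~\ref{lem:ports}, this matrix is within $o(\sqrt n)$ of the projection $EE^T$ in Frobenius norm. All diagonal entries of that projection equal $2/3+1/(3n)$. With \eqref{eq:cov}, we obtain $n^{-1}\sum_i\E\zeta_{i\tau}^{*2}\sim2/(3D)$ for each $\tau$, and hence $b^{(1)}_{n,\rho}\sim2/(3D)$.

Since $\I^{-1/2}=o(1/D)$, the claim on $\hat\rho$ follows from Theorem~\ref{thm:normal}. The claim on $\Lambda_n$ follows from part 1 of Theorem~\ref{thm:inference}. \qed

\end{document}
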